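# A short proof of the Kiss–Páles theorem on the midpoint Cauchy mean value equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiss and Páles determined all solutions of
$$\varphi\Big(\frac{x+y}{2}\Big)\big(f(x)-f(y)\big)=F(x)-F(y)$$
on an open interval, assuming only that $\varphi$ is continuous. We prove their theorem in full, including the description of the irregular solutions, in about two pages. The proof uses only one-variable calculus. It rests on separating cases according to whether the points $(f(x),F(x))$ all lie on one line.

## 1. Introduction

Let $I\subseteq\mathbb R$ be a nonempty open interval. We consider functions $\varphi,f,F:I\to\mathbb R$ satisfying
$$\varphi\Big(\frac{x+y}{2}\Big)\big(f(x)-f(y)\big)=F(x)-F(y)\qquad(x,y\in I).\tag{1}$$
This equation arises when one asks which two-variable Cauchy means are quasi-arithmetic [9, §6].

### The theorem

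For a nonempty set $K\subseteq I$ put
$$K_*=\{x\in I:x<\inf K\},\qquad K^*=\{x\in I:x>\sup K\}.$$
For $\gamma\in\mathbb R$ put $\omega=\sqrt{|\gamma|}$ and
$$\big(p_\gamma(x),r_\gamma(x)\big)=\begin{cases}(-\cos\omega x,\ \sin\omega x)&\text{if }\gamma<0,\\ (x^2/2,\ x)&\text{if }\gamma=0,\\ (\cosh\omega x,\ \sinh\omega x)&\text{if }\gamma>0.\end{cases}$$
The derivatives $p_\gamma'$ and $r_\gamma'$ form a basis of the solutions of $Y''=\gamma Y$.

**Theorem (Kiss and Páles [9, §5]).** *Let $\varphi:I\to\mathbb R$ be continuous and let $f,F:I\to\mathbb R$ be arbitrary. Then (1) holds if and only if one of the following holds.*

**(i)** *$f$ and $F$ are constant.*

**(ii)** *There are $A\in\varphi(I)$, $\mu\in\mathbb R$ and a nonempty interval $K\subseteq I$, closed in $I$, such that $f$ is constant on each of $K_*$ and $K^*$, and*
$$\varphi=A\ \text{ on }\tfrac12(K+I),\qquad F=Af+\mu\ \text{ on }I.$$

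**(iii)** *There are $A,B,C,D,\gamma,\lambda,\mu\in\mathbb R$ with $AD\ne BC$ such that, on $I$,*
$$f=Ap_\gamma+Br_\gamma+\lambda,\qquad F=Cp_\gamma+Dr_\gamma+\mu,\qquad \varphi=\frac{Cp_\gamma'+Dr_\gamma'}{Ap_\gamma'+Br_\gamma'},$$
*where the denominator has no zero in $I$.*

As in [9], the interval $K$ may be a single point or all of $I$. On $K$, the function $f$ in (ii) is completely arbitrary.

### Previous work

Haruki [5] and Aczél [2] solved the case $f(x)=x$ without regularity assumptions. Balogh, Ibrogimov and Mityagin [3] treated three times differentiable $f$ and $F$ on $\mathbb R$. Łukasik [11] treated differentiable $f$ and $F$ on an open interval.

To my knowledge, the only previous proof of the full theorem is the original one. It is built on twenty-one preliminary results, and it separates cases according to whether $\varphi$ is constant on some subinterval.

* If $\varphi$ is constant on no subinterval, the differences $f(x+h)-f(x-h)$ are shown to satisfy a second functional equation, which was solved in a separate paper [8]. De Bruijn's theorem on the difference property [4] then writes $f$ as a smooth function plus an additive one, and the additive part is eliminated [9, §2].
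* Otherwise, an analysis of maximal intervals and iterated reflections shows that $F=Af+\mu$ on all of $I$ [9, §4]. The resulting equation, (2) below, is solved by a further analysis of this kind [9, §3].

Kiss [7] and Tóth [12] later solved more general versions of (2). Those results concern only the case $F=Af+\mu$. Lovas, Páles and Zakaria [10] used the results of [9] to characterize the quasi-arithmetic Cauchy means in terms of conic sections.

### What is new

The contribution of this note is the proof. Equation (1) says that the chord joining two distinct points $P(x)$ and $P(y)$ of the plane curve
$$P=(f,F):I\to\mathbb R^2$$
has slope $\varphi(\frac{x+y}2)$. We separate cases according to whether $P(I)$ lies on a line, before any regularity of $P$ is known.

If it does, then $K$ can be written down at once: it is the convex hull of the set of points at which $f$ is not locally constant.

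If it does not, then every point $P(x)$ is the intersection of two non-parallel chords. This gives an explicit formula for $f$ in terms of $\varphi$ near *every* point of $I$. That one formula yields continuity, smoothness and the nonvanishing of $f'$.

Thus the second functional equation, de Bruijn's theorem and the whole of [9, §4] are not needed, and no local solutions have to be extended or glued together.

Some ingredients are known. Gaining a derivative by integrating a functional equation is classical [1, 6]. Transferring continuity by solving for an unknown function is used in [9, §2] for the second functional equation. Differentiation in $h$ and the constant Wronskian, used in Steps 3 and 4 below, appear in [3, Proposition 8]. Linear dependence of $1,f,F$ is one of the alternatives in the main theorem of [3].

## 2. Necessity when $P(I)$ lies on a line

Assume (1), and suppose that $P(I)$ lies on a line. If $f$ is constant, then so is $F$ by (1), and (i) holds. Otherwise the line is not vertical, so $F=Af+\mu$ for some $A,\mu\in\mathbb R$. Then (1) becomes
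$$\Big(\varphi\Big(\frac{x+y}{2}\Big)-A\Big)\big(f(x)-f(y)\big)=0\qquad(x,y\in I).\tag{2}$$

Let $S$ be the set of points of $I$ that have no neighbourhood on which $f$ is constant. This set is closed in $I$. By connectedness, $f$ is constant on every subinterval of $I$ that misses $S$; in particular $S\neq\emptyset$. Let $K$ be the convex hull of $S$. Then $K$ is a nonempty interval, closed in $I$, and $f$ is constant on each of $K_*$ and $K^*$.

Suppose that $x,y\in I$ and $\varphi(\frac{x+y}2)\ne A$. By continuity, $\varphi(\frac{z+y}2)\neq A$ for all $z$ near $x$. For these $z$, equation (2) gives $f(z)=f(y)$, so $x\notin S$. This proves that
$$\varphi=A\quad\text{on }\tfrac12(S+I),$$
and in particular that $A\in\varphi(I)$.

It remains to check that $K+I\subseteq S+I$. Let $k\in K$ and $y\in I$, and choose $s,t\in S$ with $s\le k\le t$. The intervals $s+I$ and $t+I$ both contain $s+t$, so their union is an interval. This union contains $s+y$ and $t+y$, hence also $k+y$. Thus (ii) holds.

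## 3. Necessity when $P(I)$ does not lie on a line

Assume (1), and suppose that no line contains $P(I)$. We prove (iii). We shall also use (1) in the form
$$\varphi(u)\big(f(u+h)-f(u-h)\big)=F(u+h)-F(u-h)\qquad(u\pm h\in I).\tag{3}$$

**Step 1. A local formula for $f$ and $F$.**

Fix any $x_0\in I$. Since $P(I)$ lies on no line, there are $y_1,y_2\in I$ for which the two vectors $P(x_0)-P(y_j)$ are linearly independent. Put $\varphi_j(x)=\varphi(\frac{x+y_j}{2})$. By (1),
$$P(x_0)-P(y_j)=\big(f(x_0)-f(y_j)\big)\cdot\big(1,\varphi_j(x_0)\big)\qquad(j=1,2).$$
Hence $f(y_j)\ne f(x_0)$ for $j=1,2$, and $\varphi_1(x_0)\ne\varphi_2(x_0)$. By continuity, $\varphi_1(x)\neq\varphi_2(x)$ for $x$ near $x_0$. For such $x$, we solve the two equations (1) with $y=y_1$ and $y=y_2$ for $f(x)$ and $F(x)$:
$$\begin{aligned}f(x)&=\frac{\varphi_1(x)f(y_1)-\varphi_2(x)f(y_2)+F(y_2)-F(y_1)}{\varphi_1(x)-\varphi_2(x)},\\[1mm] F(x)&=F(y_1)+\varphi_1(x)\big(f(x)-f(y_1)\big).\end{aligned}\tag{4}$$
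As $x_0$ was arbitrary, $f$ and $F$ are continuous on $I$. Consequently the set
$$U=\Big\{\frac{x+y}2:\ x,y\in I,\ f(x)\ne f(y)\Big\}$$
is open. It contains both points $\frac{x_0+y_j}2$. So, for $x$ near $x_0$, formula (4) involves only values of $\varphi$ on $U$.

**Step 2. We have $f,F\in C^\infty(I)$ and $\varphi\in C^\infty(U)$.**

Suppose that $\varphi\in C^n(U)$, as is the case for $n=0$. Then $f,F\in C^n(I)$ by (4).

Let $u_0\in U$, and choose $h_0\in\mathbb R$ with $u_0\pm h_0\in I$ and $f(u_0+h_0)>f(u_0-h_0)$. By continuity there are $a<h_0<b$ such that $u\pm h\in I$ and $f(u+h)>f(u-h)$ for all $h\in[a,b]$ and all $u$ near $u_0$. Integrating (3) over $h\in[a,b]$ gives, for these $u$,
$$\varphi(u)=\frac{\int_{u+a}^{u+b}F-\int_{u-b}^{u-a}F}{\int_{u+a}^{u+b}f-\int_{u-b}^{u-a}f}.$$
The denominator is positive, and all four integrals are $C^{n+1}$ functions of $u$. Hence $\varphi\in C^{n+1}(U)$, and the claim follows by induction.

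**Step 3. The derivative $f'$ has no zeros.**

Differentiating (3) $n$ times with respect to $h$ at $h=0$ gives
$$F^{(n)}=\varphi f^{(n)}\quad\text{on }I,\text{ for every odd }n.\tag{5}$$

Suppose that $f'(x_0)=0$. Then $F'(x_0)=0$ by (5). If $f(y)\ne f(x_0)$, then $\frac{x_0+y}2\in U$, so we may differentiate (1) with respect to $x$ at $x_0$. This gives
$$\tfrac12\,\varphi'\Big(\frac{x_0+y}2\Big)\big(f(x_0)-f(y)\big)=0,\qquad\text{that is,}\qquad \varphi'\Big(\frac{x_0+y}2\Big)=0.$$
This applies to all $y$ near the points $y_1,y_2$ chosen for $x_0$ in Step 1. Therefore $\varphi_1$ and $\varphi_2$ are constant near $x_0$, and by (4) so is $f$.

The zero set of $f'$ is thus open as well as closed in $I$. It is not all of $I$, since $P(I)$ does not lie on a vertical line. Hence it is empty.

**Step 4. The differential equation.**

Put $q=f'''/f'$, a smooth function on $I$. By (5), $F'''=\varphi qf'=qF'$. So both $g=f$ and $g=F$ satisfy
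$$g'''=qg',\qquad\text{and hence}\qquad g^{(5)}=(q''+q^2)g'+2q'g''.\tag{6}$$

The Wronskian $W=f'F''-f''F'$ is constant, because $W'=f'F'''-f'''F'=0$. It is not zero: otherwise $F'/f'$ would be constant, and $P(I)$ would lie on a line. Using first (5) and then (6), we get
$$0=f'F^{(5)}-f^{(5)}F'=2q'W.$$
So $q$ is a constant $\gamma$, and $f',F'$ are linearly independent solutions of $Y''=\gamma Y$. That is,
$$f'=Ap_\gamma'+Br_\gamma',\qquad F'=Cp_\gamma'+Dr_\gamma',\qquad AD\ne BC.$$
Integrating gives the formulas for $f$ and $F$ in (iii). By Step 3, $f'$ has no zeros and $\varphi=F'/f'$. Thus (iii) holds.

## 4. Sufficiency

In case (i), both sides of (1) vanish.

In case (ii), let $x,y\in I$; by symmetry assume $x\le y$. If $[x,y]$ misses $K$, then $x$ and $y$ both lie in $K_*$ or both lie in $K^*$, and both sides of (1) vanish. Otherwise take $k\in K\cap[x,y]$. Then $x+y-k\in[x,y]\subseteq I$, so $\frac{x+y}2\in\frac12(K+I)$. Hence $\varphi(\frac{x+y}2)=A$, and (1) follows from $F=Af+\mu$.

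In case (iii), let $\sigma(h)$ be $\omega^{-1}\sin\omega h$, $h$ or $\omega^{-1}\sinh\omega h$ according as $\gamma<0$, $\gamma=0$ or $\gamma>0$. The addition formulas give
$$g(u+h)-g(u-h)=2\sigma(h)g'(u)$$
for $g=p_\gamma$ and $g=r_\gamma$, hence also for $g=f$ and $g=F$. Since $F'=\varphi f'$, we obtain (3), which is equivalent to (1).

This completes the proof of the theorem. ∎

**Remark.** The continuity hypothesis cannot simply be deleted (compare the remark closing [9, §5]). Let $\alpha:\mathbb R\to\mathbb R$ be a discontinuous additive function. Then $(\varphi,f,F)=(2\alpha,\alpha,\alpha^2)$ satisfies (1) on $I$. Here $P(I)$ is an infinite subset of a parabola, so neither (i) nor (ii) holds. Since $f$ is discontinuous, (iii) does not hold either.

## References

1. J. Aczél, *Lectures on Functional Equations and Their Applications*, Academic Press, New York, 1966.
2. J. Aczél, A mean value property of the derivative of quadratic polynomials – without mean values and derivatives, *Math. Mag.* 58 (1985), 42–45.
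3. Z. M. Balogh, O. O. Ibrogimov and B. S. Mityagin, Functional equations and the Cauchy mean value theorem, *Aequationes Math.* 90 (2016), 683–697; arXiv:1508.00329.
4. N. G. de Bruijn, Functions whose differences belong to a given class, *Nieuw Arch. Wisk.* (2) 23 (1951), 194–218.
5. Sh. Haruki, A property of quadratic polynomials, *Amer. Math. Monthly* 86 (1979), 577–579.
6. A. Járai, *Regularity Properties of Functional Equations in Several Variables*, Springer, New York, 2005.
7. T. Kiss, A Pexider equation containing the arithmetic mean, arXiv:2305.05444.
8. T. Kiss and Zs. Páles, On a functional equation related to two-variable weighted quasi-arithmetic means, *J. Difference Equ. Appl.* 24 (2018), 107–126; arXiv:1706.09040.
9. T. Kiss and Zs. Páles, On a functional equation related to two-variable Cauchy means, *Math. Inequal. Appl.* 22 (2019), 1099–1122; arXiv:1807.00662.
10. R. L. Lovas, Zs. Páles and A. Zakaria, Characterization of the equality of Cauchy means to quasiarithmetic means, arXiv:1907.09186.
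11. R. Łukasik, A note on functional equations connected with the Cauchy mean value theorem, *Aequationes Math.* 92 (2018), 935–947.
12. P. Tóth, Measurable solutions of an alternative functional equation, arXiv:2508.17118.

Section and result numbers for [3] and [9] refer to the arXiv versions.
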